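\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}

\title{Virial coefficients of ideal quantum gases with an arbitrary density of states and the converse of the Bose--Fermi equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ideal Bose and Fermi gases with a constant density of states are known to share all virial coefficients except the second. We prove the converse for an arbitrary one-particle spectrum: if the coefficients agree from some fixed order on, at infinitely many temperatures in a bounded range, then the density of states is constant. Two temperatures already suffice for every gas without Bose--Einstein condensation, and for wide classes of gases with it. One temperature does not suffice: we construct an infinite-dimensional family of nearly harmonic traps in $d=1$ in which the equivalence holds to all orders at exactly one temperature. We deduce a list of all semiclassical traps that give the equivalence at every temperature. We also show that in a power law trap either only the second coefficients differ, or infinitely many do.
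\end{abstract}

\section{Introduction}

May \cite{may} found that free Bose and Fermi gases in two dimensions have equal specific heats. Their virial coefficients are given by Bernoulli numbers and differ only at second order \cite{viefers}. Lee \cite{lee} traced this equivalence to an Euler transformation between the two fugacities. Later work showed that a constant density of states is sufficient for it, whatever the origin of that density \cite{pathria,anghel,patton}, and the same holds for exclusion statistics \cite{isakov,anghel}. An equally spaced spectrum gives a related equivalence in the canonical ensemble \cite{schmidt,cresc}.

For trapped gases, Faruk \cite{faruk} obtained the equivalence in the one-dimensional harmonic potential. Bahauddin and Faruk \cite{bf} then computed the first seven virial coefficients for the Hamiltonian $bp^l+\sum_{i=1}^d c_i|x_i/a_i|^{n_i}$. These depend only on
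\begin{equation}\label{chi}
\chi=\frac dl+\sum_{i=1}^d\frac1{n_i},
\end{equation}
and they showed that for $\chi=1$ the Bose and Fermi coefficients agree beyond the second. High orders of this one-parameter family were studied by Ziff and Kincaid \cite{ziff} and by Olaussen and Sudb{\o} \cite{os}. The latter followed the zeros of the coefficients numerically up to order 300 and explained their pattern by the singularities of the equation of state.

These works give sufficient conditions for the equivalence or examine particular families of spectra. Patton, Geller and Blencowe \cite{patton} asked whether a constant density of states is necessary, and examined the equally spaced spectrum as a test. To our knowledge no converse for general spectra has been proved. This paper proves one. We assume no smoothness or scaling of the spectrum, we put no condition on the second virial coefficient, and we allow any finite number of further coefficients to differ. The main tool is a version of Lee's transformation for a general spectrum, which we compare at two temperatures in the plane of complex chemical potential.

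\section{Virial coefficients of ideal quantum gases with an arbitrary density of states}

We set $k_B=1$ and $\beta=1/T$, and work in the grand canonical ensemble. The one-particle spectrum is any positive measure $dG$ on $[0,\infty)$ whose support contains $0$ and for which
\[
Z(\beta)=\int e^{-\beta\epsilon}\,dG(\epsilon)<\infty\qquad\text{for all }\beta>0 .
\]
It may be discrete, continuous or singular. We write $G(\epsilon)$ for the mass of $[0,\epsilon]$ and $M\le\infty$ for the total mass. We call $G$ \emph{flat} if $dG=g\,d\epsilon$ on all of $[0,\infty)$ with a constant $g>0$. The letters $c,c',C$ denote positive constants that may change from line to line.

The mean particle numbers of the two gases are
\begin{equation}\label{N}
N_B(\mu)=\int\frac{dG(\epsilon)}{e^{\beta(\epsilon-\mu)}-1},\qquad
N_F(\nu)=\int\frac{dG(\epsilon)}{e^{\beta(\epsilon-\nu)}+1}.
\end{equation}
Put $\tau=\pi T$. The function $N_B$ is holomorphic on $\{|\im\mu|<2\tau\}\setminus[0,\infty)$. Directly from \eqref{N}, for real $\nu$,
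\begin{equation}\label{basic}
N_B(\nu+i\tau)=-N_F(\nu),\qquad G(\nu)\le2N_F(\nu),\qquad 0<N_F'\le\beta N_F ,
\end{equation}
and $\im N_B>0$ in the strip $0<\im\mu<\tau$.

On the real axis, $N_B$ maps $(-\infty,0)$ onto $(0,N_c)$, where $N_c=N_B(0^-)$, and $N_F$ maps $\mathbb R$ onto $(0,M)$. The inverse functions $\mu_B(N)$ and $\mu_F(N)$ are real analytic with positive derivative. The Bose gas condenses when $N_c<\infty$. This happens exactly when $\int_{[0,1]}\epsilon^{-1}dG<\infty$, a condition independent of $T$.

The virial coefficients $A_n$ are defined from the grand partition function $\Xi$ by
\[
\ln\Xi=N\sum_{n\ge1}A_n\,\bigl(N/Z(\beta)\bigr)^{n-1}.
\]
For power law traps this is the normalization of \cite{bf}. With $z=e^{\beta\mu}$ we have $N_B=\sum_{j\ge1}Z(j\beta)z^j$ and $d\ln\Xi=N\,dz/z$. The coefficient of $N^n$ in $\ln\Xi$ is therefore $\frac1n\Res N^{-n}d\ln\Xi=\frac1n\Res N^{1-n}dz/z$. The Fermi gas follows by changing the signs of $z$, $N$ and $\ln\Xi$. This gives the standard formulas (see for example \cite{os})
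\begin{equation}\label{An}
A_n^B=\frac1n\,[z^{n-1}]\Bigl(\sum_{j\ge1}\frac{Z(j\beta)}{Z(\beta)}\,z^{j-1}\Bigr)^{1-n},\qquad
A_n^F=(-1)^{n-1}A_n^B .
\end{equation}
So the odd coefficients always agree, and an even one agrees exactly when it vanishes.

Integrating $d\ln\Xi=\beta N\,d\mu$ for each gas gives, for small $N$,
\begin{equation}\label{Q}
\mu_F(N)-\mu_B(N)=Q(N),\qquad
Q(N)=-2T\sum_{n\ \mathrm{even}}\frac{n}{n-1}\,A_n^B\Bigl(\frac N{Z(\beta)}\Bigr)^{n-1}.
\end{equation}
The series $Q$ is odd, and its linear coefficient is $\alpha=2TZ(2\beta)/Z(\beta)^2>0$.

We call the gases \emph{equivalent at $T$} if $A_n^B=A_n^F$ for all $n\ge3$, that is, if $Q=\alpha N$. We call them \emph{eventually equivalent at $T$} if $A_n^B=A_n^F$ for all large $n$, that is, if $Q$ is a polynomial. For flat $G$ one has $N_B=-gT\ln(1-z)$ and $N_F=gT\ln(1+z)$, so $Q=N/g$. This is the known equivalence.

Suppose that $Q$ is a polynomial. By analyticity \eqref{Q} then holds for $0<N<\min(N_c,M)$. If $M$ were finite and $M\le N_c$, then $\mu_F\to\infty$ as $N\to M$, while $\mu_B+Q$ would stay bounded above. Hence eventual equivalence implies
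\begin{equation}\label{dich}
\text{either}\quad N_c=M=\infty\quad\text{or}\quad N_c<M .
\end{equation}

Finally, we need a function that links two temperatures $T_1>T_2$. A subscript $i=1,2$ will refer to $T_i$, and $\lambda=T_1/T_2>1$. Define
\begin{equation}\label{E}
E(\mu)=\int K(\epsilon-\mu)\,dG(\epsilon),\qquad
K(x)=\frac{\beta_1}{e^{\beta_1x}-1}-\frac{\beta_2}{e^{\beta_2x}-1}.
\end{equation}
The poles at $x=0$ cancel. So $E$ is holomorphic in the whole strip $|\im\mu|<2\tau_2$ and real on the real axis, and off the cut $[0,\infty)$ it equals $\beta_1N_{B,1}-\beta_2N_{B,2}$. Since $t/(e^t-1)$ has negative derivative, $K>0$ on $\mathbb R$. Also $K(-\infty)=\beta_2-\beta_1>0$ and $K(x)\le Ce^{-\beta_1x}$. Thus for real $\mu$
\begin{equation}\label{Eb}
E(\mu)>0,\qquad c\,G(\mu)\le E(\mu)\le Ce^{\beta_1\mu}.
\end{equation}

\section{Results}

We state the three results first and then treat the different kinds of gas in turn.

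\begin{theorem}\label{t1}
For any spectrum $G$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $G$ is flat.
\item[(ii)] $A_n^B=A_n^F$ for all $n\ge3$ at every temperature.
\item[(iii)] For some $n_0$ there is an infinite bounded set of temperatures on which $A_n^B=A_n^F$ for all $n\ge n_0$.
\end{enumerate}
\end{theorem}

We say that $G$ has an \emph{exceptional edge} if $G(\epsilon)\sim C\epsilon^{1+1/k}$ as $\epsilon\downarrow0$ for some integer $k\ge2$. A gas with an exceptional edge condenses.

\begin{theorem}\label{t2}
Let $G$ be non-flat, and suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] the edge is not exceptional (in particular, this covers every gas that does not condense);
\item[(b)] $M<\infty$;
\item[(c)] $G(\epsilon)/\epsilon\to\infty$ as $\epsilon\to\infty$.
\end{enumerate}
Then the gases are eventually equivalent at no more than one temperature.
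\end{theorem}

\begin{theorem}\label{t3}
For every $T_0>0$ there is an infinite-dimensional family of non-flat, non-condensing spectra for which the gases are equivalent at $T_0$. They are the semiclassical spectra of even single-well potentials in $d=1$, whose ratio to a harmonic potential can be made uniformly as close to $1$ as desired.
\end{theorem}

Theorem \ref{t3} shows that the bound in Theorem \ref{t2} is attained.

\subsection{Quantum gases without condensation}

\begin{proposition}\label{p1}
If $N_c=\infty$ and the gases are eventually equivalent at two temperatures $T_1>T_2$, then $G$ is flat.
\end{proposition}

\begin{proof}
By \eqref{dich}, $M=\infty$. So $\mu_{F,i}=\mu_{B,i}+Q_i$ for all $N>0$, and $\mu_{B,i}\to0$, $\mu_{F,i}\to\infty$ as $N\to\infty$.

\medskip\noindent\emph{Step 1: $Q_1=Q_2=\alpha N$.}
Let $k=\deg Q_2$. Then $N_{F,2}(\nu)\sim C\nu^{1/k}$ as $\nu\to\infty$. By \eqref{basic}, $G(\nu)=O(\nu^{1/k})$, and so
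\begin{equation}\label{R}
R(\nu):=\int\min\bigl(1,e^{\beta_1(\nu-\epsilon)}\bigr)\,dG(\epsilon)
=\beta_1\int_0^\infty G(\nu+t)e^{-\beta_1t}dt=O(\nu^{1/k}).
\end{equation}
Let $\Pi_i(\nu)=T_i\int\ln(1+e^{\beta_i(\nu-\epsilon)})\,dG$, so that $\Pi_i'=N_{F,i}$. The difference $\Delta=\Pi_1-\Pi_2$ equals $\int\kappa(\nu-\epsilon)\,dG$, where
\[
\kappa(x)=T_1\ln(1+e^{-\beta_1|x|})-T_2\ln(1+e^{-\beta_2|x|}),\qquad 0<\kappa(x)\le T_1e^{-\beta_1|x|}.
\]
Therefore
\begin{equation}\label{Delta}
0<\Delta(\nu)\le T_1R(\nu),\qquad \int_{-\infty}^\nu\Delta\le2T_1^2R(\nu).
\end{equation}
The Fermi free energies are $F_i(N)=\int_0^N\mu_{F,i}=\sup_\nu\,[\nu N-\Pi_i(\nu)]$. The second expression gives
\[
0\le F_2(N)-F_1(N)\le\Delta(\mu_{F,2}(N))=O(N).
\]
The first gives $F_2-F_1=\int_0^N(Q_2-Q_1)+o(N)$. This integral is an even polynomial without constant term, and it is $O(N)$. Hence $Q_1=Q_2$.

At fixed $\mu<0$ the Bose occupation increases with $T$, so $\mu_{B,1}<\mu_{B,2}$. It follows that $\mu_{F,1}<\mu_{F,2}$, which means $\Delta'=N_{F,1}-N_{F,2}>0$. Thus $\int_0^\nu\Delta\ge\nu\Delta(0)$, and \eqref{R} and \eqref{Delta} force $k=1$.

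\medskip\noindent\emph{Step 2: an involution at each temperature.}
We drop the index $i$ in this step. Let $S=\{0<\im\mu<\tau\}$ and define
\[
J(\mu)=\mu+\alpha N_B(\mu)-i\tau,\qquad \sigma(\mu)=\overline{J(\mu)} .
\]
For flat $G$, the map $J$ is Lee's transformation $z\mapsto z/(z-1)$ written in the variable $\mu$. On the upper edge of $S$, by \eqref{basic} and Step 1,
\begin{equation}\label{top}
J(\nu+i\tau)=\nu-\alpha N_F(\nu)=\mu_B(N_F(\nu)).
\end{equation}
This is real and negative and has positive derivative. So near that edge $\im J$ has the sign of $\im\mu-\tau$. Let $\Omega$ be the connected component of $\{\mu\in S:\im J<0\}$ that contains the points just below the edge. Since $J'\to1$ uniformly as $\re\mu\to-\infty$, the set $\Omega$ contains a half-strip $S\cap\{\re\mu<-L\}$. We claim that
\begin{equation}\label{inv}
\sigma(\Omega)\subset\Omega,\qquad \sigma(\sigma(\mu))=\mu\quad\text{for }\mu\in\Omega .
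\end{equation}

On $\Omega$ we have $-\tau<\im J<0$, because $\im N_B>0$. So $\sigma(\Omega)\subset S$, and $N_B\circ J$ is holomorphic on the union of $\Omega$ and a thin neighbourhood of the upper edge. By \eqref{top}, $N_B(J(\mu))=-N_B(\mu)$ on the edge, and hence on $\Omega$. Consequently
\[
\sigma(\sigma(\mu))=J(\mu)+\alpha N_B(J(\mu))+i\tau=\mu .
\]
In particular $\im J(\sigma(\mu))=-\im\mu<0$. Thus $\sigma(\Omega)$ is a connected subset of $\{\mu\in S:\im J<0\}$. It meets the half-strip above, so it lies in $\Omega$. This proves \eqref{inv}.

\medskip\noindent\emph{Step 3: comparison of the two temperatures.}
Since $\alpha$ is the same at both temperatures and $\beta_i\tau_i=\pi$,
\begin{equation}\label{W}
W:=\beta_1J_1-\beta_2J_2=(\beta_1-\beta_2)\mu+\alpha E(\mu).
\end{equation}
So $W$ extends holomorphically across the real axis and is real there. On the closure of $S_1$ define
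\[
u=\begin{cases}\im W,&0\le\im\mu\le\tau_2,\\ \beta_1\im J_1,&\tau_2\le\im\mu\le\tau_1.\end{cases}
\]
This function is continuous, vanishes on both edges of $S_1$, and is harmonic in $S_1$ off the line $\im\mu=\tau_2$. Near that line, by the sign of $\im J_2$ found in Step 2,
\[
u=\beta_1\im J_1+\beta_2\max(-\im J_2,0).
\]
Hence $u$ is subharmonic in $S_1$. The kernels of $E$ and of $N_{B,1}$ are bounded by $C\min(1,e^{\beta_1(\re\mu-\epsilon)})$ in the respective parts of the strip. So \eqref{R} gives $|u|\le C(1+|\mu|)$.

By the Phragm\'en--Lindel\"of principle \cite[\S2.3]{ransford}, a subharmonic function of at most linear growth in a strip, with zero boundary values, is nonpositive. As $u<0$ just below the upper edge, the strong maximum principle gives $u<0$ throughout $S_1$. That is,
\begin{equation}\label{comp}
\im J_1<\lambda\im J_2\quad\text{in }S_2,\qquad
\im J_1<0\quad\text{for }\tau_2\le\im\mu<\tau_1 .
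\end{equation}
In particular $\im J_1<0$ on $\Omega_2$. This set is connected and meets $\Omega_1$ far to the left, so $\Omega_2\subset\Omega_1$.

\medskip\noindent\emph{Step 4: $\Omega_2=S_2$.}
Let $H=\{\mu\in S_2:\im J_2(\mu)\ge0\}$, and suppose that $\mu_0\in H$. Let $\hat\mu$ be the highest point of $H$ on the vertical line through $\mu_0$. Then $\im J_2(\hat\mu)=0$, and the open segment from $\hat\mu$ to the upper edge of $S_2$ lies in $\Omega_2$.

Take points $\mu_j\to\hat\mu$ on this segment and put $\xi_j=\sigma_2(\mu_j)$. Then $\xi_j\in\Omega_2\subset\Omega_1$, and $\xi_j$ tends to the real number $\xi=\sigma_2(\hat\mu)$. By \eqref{W} and \eqref{inv},
\[
\sigma_1(\xi_j)=\lambda\mu_j+T_1\overline{W(\xi_j)}\ \longrightarrow\ \mu^*:=\lambda\hat\mu+T_1W(\xi).
\]
Since $W(\xi)$ is real, $\im\mu^*=\lambda\im\hat\mu\in(0,\tau_1)$. So $\sigma_1$ is continuous at $\mu^*$, and
\[
\sigma_1(\mu^*)=\lim_j\sigma_1(\sigma_1(\xi_j))=\xi .
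\]
Thus $\im J_1(\mu^*)=0$. The second part of \eqref{comp} now gives $\mu^*\in S_2$, and the first part gives $\mu^*\in H$.

From any point of $H$ we have produced another one at least $\lambda$ times as high. This cannot be repeated indefinitely in a strip of finite height. Hence $H$ is empty and $\Omega_2=S_2$.

\medskip\noindent\emph{Step 5: $G$ is flat.}
We work at $T_2$ and drop the index. By \eqref{inv} and Step 4, $J$ maps $S$ bijectively onto its mirror image in the real axis. In the variable $z=e^{\beta\mu}$, the function $e^{\beta J}=-ze^{\alpha\beta N_B}$ therefore maps the upper half-plane conformally onto the lower one. So it is a real M\"obius map. Near $z=0$ it equals $-z+O(z^2)$, so $e^{\alpha\beta N_B}=(1-az)^{-1}$ for some real $a$. As $N_B\to\infty$ when $z\uparrow1$, we have $a=1$.

Comparing Taylor coefficients gives $Z(j\beta)=1/(\alpha\beta j)$ for all $j\ge1$. These numbers are the moments of the finite measure $e^{-\beta\epsilon}dG$ in the variable $e^{-\beta\epsilon}\in(0,1]$, so they determine it. Hence $dG=d\epsilon/\alpha$.
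\end{proof}

\subsection{Quantum gases with condensation}

For power law spectra, Olaussen and Sudb{\o} \cite{os} explained how the singularity of the equation of state at $N_c$ disappears for exponents of the form $\chi=1+1/k$. The next lemma uses their mechanism in the opposite direction, for a general spectrum.

\begin{lemma}\label{edge}
If $N_c<\infty$ and the gases are eventually equivalent at some temperature, then $G$ has an exceptional edge.
\end{lemma}

\begin{proof}
By \eqref{dich}, $N_c<M$. So $\mu_F-Q$ continues $\mu_B$ analytically through $N_c$, where it has a zero of some finite order $k\ge1$. Local inversion gives
\[
N_B(\mu)=N_c-f\bigl((-\mu)^{1/k}\bigr)
\]
for small $\mu<0$, with $f$ real analytic at $0$, $f(0)=0$ and $f'(0)>0$. The identity extends to a small disc cut along $[0,\infty)$.

The difference $N_B(\mu)-T\int_{[0,1]}(\epsilon-\mu)^{-1}dG$ is holomorphic near $0$ and real for real $\mu$. By Stieltjes inversion, $dG$ has for small $\epsilon>0$ the density
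\[
\frac\beta\pi\im N_B(\epsilon+i0)=-\frac\beta\pi\im f\bigl(\epsilon^{1/k}e^{-i\pi/k}\bigr).
\]
There is no atom at $0$, because $N_c<\infty$. For $k=1$ the density vanishes, which is impossible since $0$ is in the support. For $k\ge2$ it is asymptotic to $(\beta/\pi)f'(0)\sin(\pi/k)\,\epsilon^{1/k}$.
\end{proof}

The next proposition restricts the spectrum at high energy. It holds with or without condensation.

\begin{proposition}\label{p2}
If $M<\infty$, or if $G(\epsilon)/\epsilon\to\infty$ as $\epsilon\to\infty$, the gases cannot be eventually equivalent at two temperatures $T_1>T_2$.
\end{proposition}

\begin{proof}
Suppose that they are. On $(0,M)$ define the real analytic functions
\[
m_i=\mu_{F,i}-Q_i,\qquad \phi(N)=\lambda N+T_1E(m_2(N)).
\]
By \eqref{Eb}, $\phi(N)>\lambda N$. For small $N$ we have $m_i=\mu_{B,i}$, and \eqref{E} gives $\phi(N)=N_{B,1}(\mu_{B,2}(N))$. Therefore
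\begin{equation}\label{glob}
m_1(\phi(N))=m_2(N)
\end{equation}
for small $N$. By analyticity this holds on the largest interval $(0,N_*)\subset(0,M)$ on which $\phi<M$.

If $M<\infty$, then $N_*\le M/\lambda<M$ and $\phi(N)\to M$ as $N\uparrow N_*$. The left side of \eqref{glob} diverges and the right side does not, a contradiction.

Now let $G(\epsilon)/\epsilon\to\infty$, so that \eqref{glob} holds for all $N>0$. From $G(\mu_{F,i}(N))\le2N$ we get $\mu_{F,i}(N)=o(N)$. Each $Q_i$ is a nonzero odd polynomial, so $m_i\sim-Q_i$ as $N\to\infty$.

Suppose first that $m_2\to+\infty$. By \eqref{glob} the same holds for $m_1$, so $m_1(N)\ge cN$ for large $N$. Then \eqref{glob} and \eqref{Eb} give $m_2(N)\ge c\,\phi(N)\ge c'G(m_2(N))$. This contradicts $G(\epsilon)/\epsilon\to\infty$.

Otherwise $m_2(N)\le-cN$ for large $N$. By \eqref{Eb}, $\phi(N)-\lambda N$ is exponentially small, and \eqref{glob} becomes
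\[
\mu_{F,1}(\phi(N))-\mu_{F,2}(N)=Q_1(\lambda N)-Q_2(N)+o(1).
\]
The left side is $o(N)$, so the odd polynomial on the right vanishes. Writing $\nu=\mu_{F,2}(N)$, we obtain $N_{F,1}(\nu+o(1))=\phi(N)>\lambda N_{F,2}(\nu)$. Fix $\lambda'\in(1,\lambda)$. The last inequality in \eqref{basic} then gives
\begin{equation}\label{ratio}
N_{F,1}(\nu)\ge\lambda'N_{F,2}(\nu)\qquad\text{for all large }\nu .
\end{equation}
On the other hand, for $0<s<\beta_1$, Fubini's theorem gives
\[
\int_{-\infty}^\infty e^{-s\nu}N_{F,i}(\nu)\,d\nu=\frac{\pi T_i\,Z(s)}{\sin(\pi sT_i)} .
\]
As $s\downarrow0$, both of these integrals are asymptotic to $Z(s)/s$, which tends to infinity. So $\int e^{-s\nu}(N_{F,1}-\lambda'N_{F,2})\,d\nu\to-\infty$. But \eqref{ratio} and the bound $N_{F,2}(\nu)\le Z(\beta_2)e^{\beta_2\nu}$ show that this integral stays bounded below, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
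Cases (b) and (c) are Proposition \ref{p2}. In case (a), eventual equivalence at two temperatures gives $N_c=\infty$ by Lemma \ref{edge}. Proposition \ref{p1} then shows that $G$ is flat.
\end{proof}

\subsection{Power law potentials and the general spectrum}

For the traps of \cite{bf}, $G(\epsilon)=C\epsilon^\chi$ with $\chi$ as in \eqref{chi}. Then $Z(j\beta)/Z(\beta)=j^{-\chi}$, and the Bose coefficients are numbers $A_n(\chi)$ independent of temperature.

\begin{corollary}\label{power}
For every $\chi>0$ other than $\chi=1$, infinitely many of the even coefficients $A_n(\chi)$ are nonzero. So infinitely many Bose and Fermi virial coefficients differ.
\end{corollary}

\begin{proof}
Otherwise the gases would be eventually equivalent at every temperature. Theorem \ref{t2} excludes this, by (a) if $\chi<1$ and by (c) if $\chi>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The implication (i)$\Rightarrow$(ii) was recalled in Section 2, and (ii)$\Rightarrow$(iii) is immediate. Assume (iii), and suppose that $G$ is not flat. By Theorem \ref{t2}(a), $G(\epsilon)\sim C\epsilon^\chi$ as $\epsilon\downarrow0$, with $\chi=1+1/k\ne1$.

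The Abelian theorem for Laplace transforms \cite[\S XIII.5]{feller} gives $Z(\beta)\sim C\,\Gamma(\chi+1)\beta^{-\chi}$ as $\beta\to\infty$. By \eqref{An}, $A_n^B$ is a polynomial in finitely many ratios $Z(j\beta)/Z(\beta)$. So $A_n^B(T)$ is real analytic on $(0,\infty)$ and tends to $A_n(\chi)$ as $T\to0$.

By Corollary \ref{power} there is an even $n\ge n_0$ with $A_n(\chi)\ne0$. For this $n$, the zeros of $A_n^B(T)$ accumulate neither at $T=0$ nor at a positive temperature. Only finitely many of them lie in a bounded set, which contradicts (iii).
\end{proof}

\subsection{Trapping potentials that give the equivalence}

Consider the Hamiltonian $b|p|^l+U(x)$ in the semiclassical limit. Here $U:\mathbb R^d\to[0,\infty]$ is any measurable potential with essential infimum $0$ and $\int e^{-\beta U}dx<\infty$ for all $\beta>0$.

\begin{corollary}\label{traps}
The statements of Theorem \ref{t1} hold for this trap if and only if $d\le l$ and
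\[
\operatorname{vol}\{x:U(x)\le\epsilon\}=C\epsilon^{1-d/l}\qquad\text{for all }\epsilon>0 .
\]
\end{corollary}

\begin{proof}
We have $Z(\beta)\propto\beta^{-d/l}\int e^{-\beta U}dx$, and $G$ is flat exactly when $Z\propto1/\beta$. The condition is thus $\int e^{-\beta U}dx\propto\beta^{d/l-1}$. The integral is nonincreasing in $\beta$, so $d\le l$. The rest follows from the uniqueness of Laplace transforms.
\end{proof}

For massive particles ($l=2$) the list is short. No trap gives the equivalence in $d\ge3$. In $d=2$ only a box with a flat bottom does. In $d=1$ the set $\{U\le\epsilon\}$ must have length proportional to $\sqrt\epsilon$. For a single well this says that the classical period does not depend on the energy \cite[\S12]{ll}.

Theorem \ref{t2} also applies beyond the thermodynamic limit, a case not treated in \cite{bf}. A discrete spectrum has $G(0)>0$, so its edge is not exceptional. Hence, for the exact levels of any trap, infinitely many Bose and Fermi coefficients differ at every temperature with at most one exception. This includes the harmonic oscillator, whose exact equivalence \cite{schmidt,cresc} belongs to the canonical ensemble.

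\subsubsection{Equivalence at a single temperature in $d=1$}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose the energy unit so that $T_0=1$. Let $P$ be any nonzero even real polynomial, let $\delta>0$ be small depending on $P$, and put
\[
\eta(w)=\delta P(w)e^{-w^2},\qquad V(w)=w-\ln\bigl[1-(e^w-1)\eta(w)\bigr].
\]
Then
\begin{equation}\label{V}
1-e^{-V(w)}=(1-e^{-w})(1+\eta(w)).
\end{equation}
On $|\im w|\le3\pi$ the function $V$ is holomorphic, and $|V(w)-w|+|V'(w)-1|\le C\delta e^{-(\re w)^2/2}$. For $|\im v|\le2\pi$, the map $w\mapsto v+w-V(w)$ is therefore a contraction of the disc $|w-v|\le1$. Its fixed point $w(v)$ solves $V(w)=v$. It is holomorphic in $v$, real for real $v$, and satisfies $w(0)=0$ and
\begin{equation}\label{w}
|w(v)-v|+|w'(v)-1|\le C\delta e^{-(\re v)^2/4}.
\end{equation}

The function $\mathcal N(z)=w(-\ln(1-z))$ is holomorphic on $\mathbb C\setminus[1,\infty)$, vanishes at $0$, and grows only logarithmically at $1$ and at infinity. Apply Cauchy's formula to $\mathcal N(z)/z$ on a contour around the cut, and parametrize the cut by $e^\epsilon$. This gives
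\[
\mathcal N(z)=\int_0^\infty\frac{g(\epsilon)\,d\epsilon}{z^{-1}e^\epsilon-1},\qquad
g(\epsilon)=\frac1\pi\im w(v_\epsilon),\qquad v_\epsilon=i\pi-\ln(e^\epsilon-1).
\]
We have $|\epsilon\,dv_\epsilon/d\epsilon|=\epsilon/(1-e^{-\epsilon})\le1+\epsilon\le2+|\re v_\epsilon|$, and $dv_\epsilon/d\epsilon$ is real. So \eqref{w} yields
\begin{equation}\label{g}
|g(\epsilon)-1|+|\epsilon g'(\epsilon)|\le C\delta\qquad\text{for all }\epsilon>0,
\end{equation}
and $g\to1$ as $\epsilon\to\infty$. Thus $dG=g\,d\epsilon$ is a positive, non-condensing spectrum whose Bose particle number at $T=1$ is $\mathcal N$.

By \eqref{V} and the evenness of $\eta$, the two fugacities at small $N$ are
\[
z_B(N)=(1-e^{-N})(1+\eta(N)),\qquad z_F(N)=-z_B(-N)=e^Nz_B(N).
\]
So $Q(N)=N$, and the gases are equivalent at $T=1$. The spectrum determines $z_B$ and hence $\eta$, so different $\eta$ give different spectra. None is flat, since flatness would give $g\equiv1$ and $\eta=0$.

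It remains to find the trap. Multiplying $G$ by a constant does not change the $A_n$, so we may use the density $g/(\hbar\omega)$ for any $\omega>0$. For $p^2/2m+U(x)$ with an even single well $U$, the semiclassical density of states is the classical period divided by $2\pi\hbar$. Abel inversion \cite[\S12]{ll} gives the required turning point at energy $y$ as
\[
X(y)=\frac1\omega\sqrt{\frac y{2m}}\int_0^1\frac{g(ys)\,ds}{\sqrt{1-s}} .
\]
By \eqref{g}, $g/2+\epsilon g'>0$, so $X'>0$. Hence $U(x)=X^{-1}(|x|)$ is an even single well with this density of states. By \eqref{g} again, $U(x)=\frac12m\omega^2x^2\,(1+O(\delta))$ uniformly in $x$.
\end{proof}

\section{Conclusion}

The Bose and Fermi virial coefficients agree at all high orders over a range of temperatures only when the density of states is constant. They then agree at every order except the second. This turns the sufficient condition of earlier work into a characterization for arbitrary spectra, and Corollary \ref{traps} lists the traps that meet it. For gases that do not condense, two temperatures decide the question and one does not.

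Two temperatures also suffice for condensing gases, except possibly when the edge is exceptional, $M=\infty$ and $\liminf_{\epsilon\to\infty}G(\epsilon)/\epsilon<\infty$ all hold together. For such spectra we have shown only that the equivalence occurs at finitely many temperatures in any bounded range. Whether it can occur at two remains open.

\end{document}
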